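\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bes}[2]{B_{p}^{#1}(#2)_+}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[The Besov criterion for Hankel matrices]{A short proof of the Besov
criterion for operator space valued Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Peller, de la Salle showed that for $1\le p<\infty$ a
Hankel matrix with entries in an operator space $E$ lies in Pisier's space
$S^p[E]$ exactly when its symbol lies in the Besov space $\Bes{1/p}{E}$, and
that the best constants in the norm equivalence are of order $1$ and
$\sqrt p$. We give a short proof of this theorem and of its weighted version,
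with explicit constants of the same order or better. The upper bound comes
from covering each dyadic piece of the matrix by two rectangles, and the lower
bound from writing each dyadic kernel as a product of two polynomials. Nothing
about Besov spaces is used beyond their definition.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this note is de la Salle's description \cite{dlS} of the Hankel
matrices in the vector valued Schatten classes $S^p[E]$ of Pisier
\cite{Pisier}. We prove it, with the optimal dependence on $p$, directly from
the definition of the Besov spaces $\Bes{s}{E}$, which is recalled in
Section~\ref{sec:besov}.

Let $E$ be an operator space. To a formal series
$\varphi=\sum_{m\ge0}\widehat\varphi(m)z^m$ with coefficients in $E$ one
attaches the Hankel matrix
\[
\Gamma_\varphi=\big(\widehat\varphi(j+k)\big)_{j,k\ge0}.
\]
Apart from the numerical values of the constants, the following statement is
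\cite[Theorem 0.1]{dlS}.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$. The conditions $\Gamma_\varphi\in S^p[E]$ and
$\varphi\in\Bes{1/p}{E}$ are equivalent, and
\[
\tfrac1{48}\,\|\varphi\|_{\Bes{1/p}{E}}\le\|\Gamma_\varphi\|_{S^p[E]}
\le21\sqrt p\;\|\varphi\|_{\Bes{1/p}{E}}.
\]
For each $p$ there is a scalar polynomial $\varphi\ne0$ with
$\|\Gamma_\varphi\|_{S^p}\ge\frac14\sqrt p\,\|\varphi\|_{\Bes{1/p}{\C}}$.
\end{thm}

In \cite{dlS} the equivalence is a special case of a theorem on the
generalized Hankel matrices
\[
\Gamma_\varphi^{\alpha,\beta}
=\big((1+j)^\alpha(1+k)^\beta\,\widehat\varphi(j+k)\big)_{j,k\ge0}.
\]
The weights require no additional step in our argument, so we prove the
general statement. As in \cite{dlS}, for $E\subset B(H)$ the symbol
$S^\infty[E]$ stands here for all the matrices over $E$ that are bounded on
$\ell^2(H)$, with the operator norm.

\begin{thm}\label{thm:general}
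Let $1\le p\le\infty$ and $\alpha,\beta>-\frac1{2p}$. Put
$s=\frac1p+\alpha+\beta$ and $\delta=\min(\alpha,\beta)+\frac1{2p}$. The
conditions $\Gamma_\varphi^{\alpha,\beta}\in S^p[E]$ and
$\varphi\in\Bes{s}{E}$ are equivalent, and
\begin{equation}\label{eq:main}
\frac{1}{12\cdot4^{s}}\,\|\varphi\|_{\Bes{s}{E}}
\le\|\Gamma_\varphi^{\alpha,\beta}\|_{S^p[E]}
\le6\cdot2^{s}\sqrt{1+1/\delta}\;\|\varphi\|_{\Bes{s}{E}}.
\end{equation}
\end{thm}

In \cite[Theorem 0.3]{dlS} the two constants are $C_M^{-1}$ and
$C_M\,\delta^{-(1+1/p)/2}$ for $\alpha,\beta<M$. Theorem~\ref{thm:general}
contains this, since in that range $s\le2M+1$ and
$\sqrt{1+1/\delta}\le(M+2)\,\delta^{-(1+1/p)/2}$. For $p<\infty$ it improves
the power of $\delta$. For $\alpha=\beta=0$ we have $s\le1$ and
$1+1/\delta=1+2p\le3p$, which gives the two-sided estimate of
Theorem~\ref{thm:main}.

The proof rests on two elementary properties of the dyadic kernels $W_n$ that
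define the Besov norm. First, the Hankel matrix of $W_n\star\varphi$ is
supported in the square $0\le j,k<2^{n+1}$ and vanishes in a corner of it at
the origin. Parseval's identity and one interpolation estimate any sum of such
matrices cut off to rectangles. In this estimate a side that reaches down to
the index $0$ costs a factor of order $\delta^{-1/2}$, while a side on which
the index is comparable to $2^n$ costs a constant. The full square would thus
lead to $1/\delta$, that is, to $p$. But a square with a corner removed is the
union of two rectangles with only one costly side each, and this gives
$\sqrt p$. Second, $W_n$ is a product of two polynomials whose frequencies are
comparable to $2^n$. Hence each value $(W_n\star\varphi)(z)$ is a matrix
coefficient of $\Gamma_\varphi$, and the lower bound follows from Jensen's
inequality.

For $E=\C$ and $E=S^p$ the criterion is due to Peller
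\cite{Peller80,Peller82}; see \cite[Chapter 6]{PellerBook}. De la Salle's
proof refines one of Peller's. It goes through Fourier multiplier estimates,
complementation and duality of Besov spaces, two kinds of fractional
derivatives, three descriptions of Besov norms by integrals over the disc and
a product theorem, and it is phrased in terms of regular operators. None of
this is needed here. De la Salle also reports, without reproducing it, a short
elementary proof by \'E.~Ricard of the unweighted equivalence, with $p$ in
place of $\sqrt p$. We have not seen that argument, and it may overlap with
ours.

Several of our ingredients are borrowed. The rank one integral used for $p=1$
is Peller's. The interpolation with moving weights is Stein's method
\cite{Stein}, and the same weights appear in \cite{dlS}. The cut into two
rectangles is a form of the paraproduct decomposition \cite{Bony}; it does the
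work done by the Leibniz rule in \cite[\S3.2]{dlS}. Splitting $W_n$ into two
Fej\'er kernels and testing the matrix on Dirichlet kernels goes back to
Peller's treatment of the trace class \cite[Chapter 6, \S1]{PellerBook}, and
our use of Jensen's inequality is the standard one for Berezin transforms
\cite{Zhu}. For scalar results obtained by localizing kernels in frequency,
see Janson and Peetre \cite{JP} and Bampouras and Perfekt \cite{BP}. The
example showing optimality is Ricard's \cite[\S3.5]{dlS}. Our contribution is
to combine these devices so that they give the whole theorem, for every $E$
and with the right constants, without any function theory. We do not revisit
the bounds for the averaging projection, which are deduced from
Theorem~\ref{thm:main} in \cite[\S3.6]{dlS}.

Section~\ref{sec:background} lists the three basic facts about $S^p[E]$ that
we use. Section~\ref{sec:besov} defines the Besov norm and checks the two
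properties of $W_n$. Both theorems are proved in Section~\ref{sec:proof}.

\subsection*{Notation}
The indices $j,k,m,n$ run over $\N=\{0,1,\dots\}$. The unit circle $\T$
carries its Haar probability measure $dz$. For $g:\T\to E$ we put
$\widehat g(m)=\int_\T g(z)\bar z^m\,dz$ and write $\|g\|_p$ for the norm in
$L^p(\T;E)$. A finite matrix is identified with its extension by zeros.

\section{Background on vector valued Schatten classes}\label{sec:background}

Let $E$ be a closed subspace of $B(H)$. Pisier \cite[Chapter 1]{Pisier}
defines $S^1[E]$ as the operator space projective tensor product of $S^1$ and
$E$, and $S^p[E]$ for $1<p<\infty$ as the complex interpolation space
$[\mathcal K\otimes_{\min}E,S^1[E]]_{1/p}$, where $\mathcal K$ denotes the
compact operators on $\ell^2$. These are Banach spaces of matrices over $E$,
and convergence in them implies convergence of each entry. Let
$1\le p<\infty$. The first two facts below are immediate from the definitions,
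and the third is \cite[Theorem 1.5]{Pisier}.

\begin{itemize}
\item[(S1)] For $u,v\in\ell^2$ and $e\in E$, the matrix $(u(j)v(k)e)_{j,k}$
has norm $\|u\|_{\ell^2}\|v\|_{\ell^2}\|e\|$ in $S^1[E]$.

\item[(S2)] Let $F$ take values in the matrices over $E$ of a fixed finite
size. If $F$ is bounded and continuous on the strip $0\le\re\zeta\le1$ and
analytic in its interior, then
\[
\|F(1/p)\|_{S^p[E]}\le\max\Big(\sup_{\re\zeta=0}\|F(\zeta)\|_{S^\infty[E]},\
\sup_{\re\zeta=1}\|F(\zeta)\|_{S^1[E]}\Big).
\]

\item[(S3)] The norm of $X\in S^p[E]$ is the infimum of
$\|A\|_{S^{2p}}\|Y\|_{S^\infty[E]}\|B\|_{S^{2p}}$ over the factorizations
$X=AYB$ with $Y\in S^\infty[E]$ and scalar matrices $A,B\in S^{2p}$.
\end{itemize}

\section{Besov spaces and dyadic kernels}\label{sec:besov}

We use the same norm as \cite{dlS}. Let $W_0=1+z$. For $n\ge1$ let $W_n$ be
the polynomial whose coefficient $\widehat W_n(m)$ equals $1$ at $m=2^n$,
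vanishes for $m\le2^{n-1}$ and for $m\ge2^{n+1}$, and is affine in $m$ on the
two intervals in between. Then $\sum_n\widehat W_n(m)=1$ for every $m$. Put
\[
\varphi_n=W_n\star\varphi=\sum_m\widehat W_n(m)\widehat\varphi(m)z^m,
\qquad
\|\varphi\|_{\Bes{s}{E}}=\big\|(2^{ns}\|\varphi_n\|_p)_{n}\big\|_{\ell^p}.
\]
The space $\Bes{s}{E}$ consists of the formal series for which this norm is
finite.

At scale $n$ we measure an index $j$ by $t_n(j)=(1+j)/N_n$, where
$N_n=2^{n+1}$. We divide $P_n=\{0,\dots,N_n-1\}$ into the two sets
\[
Q_n=\{j:\tfrac18<t_n(j)\le1\},\qquad R_n=\{j:t_n(j)\le\tfrac18\}.
\]
Observe that $Q_n$ has at most $N_n$ elements, and that each $j$ lies in at
most three of the sets $Q_n$.

\begin{lemma}\label{lem:kernel}
Let $n\in\N$.
\begin{itemize}
\item[(i)] If $\widehat W_n(j+k)\ne0$, then $(j,k)$ lies in exactly one of the
rectangles $Q_n\times P_n$ and $R_n\times Q_n$.
\item[(ii)] $W_n=\frac4{N_n}U_nV_n$ for two polynomials $U_n,V_n$ whose
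coefficients lie in $[0,1]$ and vanish outside $Q_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $j+k<N_n$, so $j,k\in P_n$. We also have $j+k+2>N_n/4$, so $j$ and
$k$ are not both in $R_n$.

(ii) Take $U_0=\frac12$ and $V_0=1+z$. For $n\ge1$ let $L=N_n/4$ and
$D=1+z+\dots+z^{L-1}$. The coefficients of $L^{-1}z^{L+1}D^2$ form a triangle
with base $[L,3L]$ and height $1$ at $2L$. Those of $W_n$ are the piecewise
affine interpolation of the values $0,1,\frac12,0$ at $L,2L,3L,4L$. Therefore
\[
W_n=L^{-1}z^{L+1}(1+\tfrac12z^L)D^2.
\]
With $h=\lceil L/2\rceil$, take $U_n=z^hD$ and
$V_n=z^{L+1-h}(1+\frac12z^L)D$. Their nonzero coefficients equal $1$ or
$\frac12$ and have indices in $[L/2,3L]\cap\N\subset Q_n$.
\end{proof}

\section{Hankel matrices over an operator space}\label{sec:proof}

Fix $p,\alpha,\beta$ as in Theorem~\ref{thm:general} and put
$a=\alpha+\frac1{2p}$ and $b=\beta+\frac1{2p}$. Thus $a,b>0$, $s=a+b$ and
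$\delta=\min(a,b)$. We regard a sequence $g=(g_n)$ of functions on $\T$ as a
function on $\N\times\T$, and we give this set the measure $\mu$ equal to
$N_n\,dz$ on $\{n\}\times\T$. The Besov norm then becomes an $L^p$ norm:
\begin{equation}\label{eq:f}
\|f\|_{L^p(\mu;E)}=2^s\|\varphi\|_{\Bes{s}{E}},
\qquad\text{where } f_n=N_n^{\alpha+\beta}\varphi_n.
\end{equation}
We prove the upper bound in \eqref{eq:main}, then the lower bound, and finally
the last assertion of Theorem~\ref{thm:main}. The three arguments are
independent.

\subsection{Upper bounds for $p=1$ and $p=\infty$}

\begin{lemma}\label{lem:endpoints}
For $n$ in a finite set, let $u_n,v_n$ be finitely supported scalar sequences
and let $g_n\in L^\infty(\T;E)$. The matrix
$X=\big(\sum_nu_n(j)v_n(k)\widehat g_n(j+k)\big)_{j,k}$ satisfies
\begin{align}
\|X\|_{S^1[E]}&\le\sum_n\|u_n\|_{\ell^2}\|v_n\|_{\ell^2}\|g_n\|_1,
\label{eq:one}\\
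\|X\|_{S^\infty[E]}&\le\sup_j\Big(\sum_n|u_n(j)|^2\Big)^{1/2}
\sup_k\Big(\sum_n|v_n(k)|^2\Big)^{1/2}\sup_n\|g_n\|_\infty.
\label{eq:infty}
\end{align}
\end{lemma}

\begin{proof}
We have
$X=\sum_n\int_\T\big(u_n(j)\bar z^j\,v_n(k)\bar z^k\,g_n(z)\big)_{j,k}\,dz$,
so \eqref{eq:one} follows from (S1). For $x,y\in\ell^2(H)$ the same formula
gives
\[
\langle Xx,y\rangle=\sum_n\int_\T\Big\langle g_n(z)\sum_kv_n(k)\bar z^kx_k,\
\sum_j\overline{u_n(j)}z^jy_j\Big\rangle\,dz.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the modulus of this
is at most
\[
\sup_n\|g_n\|_\infty\Big(\sum_{n,k}|v_n(k)|^2\|x_k\|^2\Big)^{1/2}
\Big(\sum_{n,j}|u_n(j)|^2\|y_j\|^2\Big)^{1/2},
\]
and \eqref{eq:infty} follows.
\end{proof}

\subsection{The upper bound in \eqref{eq:main} for all $p$}

For a sequence $I=(I_n)$ of sets $I_n\subset P_n$, put
\[
\kappa_a(I)=\max\Big(\sup_j\sum_{n:\,j\in I_n}t_n(j)^{2a},\ \
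\sup_n\frac1{N_n}\sum_{j\in I_n}t_n(j)^{2a-1}\Big).
\]
For every such $I$, and for $Q=(Q_n)$, we have
\begin{equation}\label{eq:kappa}
\kappa_a(I)\le1+1/a,\qquad\kappa_a(Q)\le8.
\end{equation}
Indeed, the first supremum is at most $\sum_{m\ge0}4^{-am}\le1+1/a$. The
second is at most $1$ if $a\ge\frac12$, and at most
$\int_0^1t^{2a-1}dt=\frac1{2a}$ otherwise. When $I=Q$, the first sum has at
most three terms, each at most $1$, and the second has at most $N_n$ terms,
each at most $8$. The same bounds hold with $b$ in place of $a$.

\begin{lemma}\label{lem:rectangles}
Let $I_n,J_n\subset P_n$, and let $g=(g_n)$ be a sequence of $E$-valued
polynomials, all but finitely many of them zero. The matrix
\[
T_{I,J}\,g=\Big(\sum_{n:\,(j,k)\in I_n\times J_n}
t_n(j)^\alpha t_n(k)^\beta\,\widehat g_n(j+k)\Big)_{j,k}
\]
satisfies $\|T_{I,J}\,g\|_{S^p[E]}\le K\|g\|_{L^p(\mu;E)}$, where
$K=\sqrt{\kappa_a(I)\kappa_b(J)}$.
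\end{lemma}

\begin{proof}
For $p=\infty$ this is a case of \eqref{eq:infty}. Let $p<\infty$ and assume
that $\|g\|_{L^p(\mu;E)}=1$. For $0\le\re\zeta\le1$ put
\[
u_n^\zeta=\mathbf 1_{I_n}\,t_n^{\,a-\zeta/2},\qquad
v_n^\zeta=\mathbf 1_{J_n}\,t_n^{\,b-\zeta/2},\qquad
g_n^\zeta(z)=\|g_n(z)\|^{p\zeta-1}g_n(z),
\]
with $g_n^\zeta(z)=0$ where $g_n(z)=0$. Let $F(\zeta)$ be the matrix that
Lemma~\ref{lem:endpoints} attaches to these data, so that
$F(1/p)=T_{I,J}\,g$. The functions $g_n^\zeta$ are uniformly bounded, so $F$
satisfies the hypotheses of (S2) by dominated convergence.

If $\re\zeta=0$, then $\|g_n^\zeta\|_\infty\le1$, and \eqref{eq:infty} gives
$\|F(\zeta)\|_{S^\infty[E]}\le K$. If $\re\zeta=1$, then
$\|u_n^\zeta\|_{\ell^2}\|v_n^\zeta\|_{\ell^2}\le KN_n$, and \eqref{eq:one}
gives
\[
\|F(\zeta)\|_{S^1[E]}\le K\sum_nN_n\|g_n\|_p^p=K.
\]
Now apply (S2).
\end{proof}

Let $\varphi\in\Bes{s}{E}$. The $(j,k)$ entry of
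$\Gamma_{\varphi_n}^{\alpha,\beta}$ is
$t_n(j)^\alpha t_n(k)^\beta\widehat f_n(j+k)$. Given a finite set
$\Lambda\subset\N$, let $g_n=f_n$ for $n\in\Lambda$ and $g_n=0$ otherwise. By
Lemma~\ref{lem:kernel}(i),
\[
\sum_{n\in\Lambda}\Gamma_{\varphi_n}^{\alpha,\beta}=T_{Q,P}\,g+T_{R,Q}\,g.
\]
Each term on the right has $Q$ as one of its sides. Since $2\sqrt8\le6$,
Lemma~\ref{lem:rectangles} and \eqref{eq:kappa} give
\[
\Big\|\sum_{n\in\Lambda}\Gamma_{\varphi_n}^{\alpha,\beta}\Big\|_{S^p[E]}
\le6\sqrt{1+1/\delta}\;\|\mathbf 1_{\Lambda\times\T}\,f\|_{L^p(\mu;E)}.
\]
On any finite set of entries, the partial sums of
$\sum_n\Gamma_{\varphi_n}^{\alpha,\beta}$ eventually agree with
$\Gamma_\varphi^{\alpha,\beta}$. By the last estimate they form a Cauchy
sequence in $S^p[E]$ if $p<\infty$, and a bounded sequence if $p=\infty$. In
both cases $\Gamma_\varphi^{\alpha,\beta}$ belongs to $S^p[E]$ and has norm at
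most $6\sqrt{1+1/\delta}\,\|f\|_{L^p(\mu;E)}$. By \eqref{eq:f}, this is the
upper bound in \eqref{eq:main}.

\subsection{The lower bound in \eqref{eq:main}}

Suppose that $X=\Gamma_\varphi^{\alpha,\beta}\in S^p[E]$. With $U_n,V_n$ from
Lemma~\ref{lem:kernel}(ii), define vectors $\eta_{n,z},\xi_{n,z}\in\ell^2$ for
$(n,z)\in\N\times\T$ by
\[
\eta_{n,z}(j)=\frac{\widehat U_n(j)\,t_n(j)^{-\alpha}}{8^a\sqrt{N_n}}\,\bar z^j,
\qquad
\xi_{n,z}(k)=\frac{\widehat V_n(k)\,t_n(k)^{-\beta}}{8^b\sqrt{N_n}}\,z^k.
\]
On $Q_n$ we have $t_n^{-\alpha}\le t_n^{-a}\le8^a$, and likewise
$t_n^{-\beta}\le8^b$. So both vectors are supported in $Q_n$, have coordinates
of modulus at most $N_n^{-1/2}$, and therefore have norm at most $1$. Their
weights cancel those of $X$, and the identity $W_n=\frac4{N_n}U_nV_n$ gives
\begin{equation}\label{eq:coefficient}
f_n(z)=4\cdot8^s\sum_{j,k}\overline{\eta_{n,z}(j)}\,X_{jk}\,\xi_{n,z}(k).
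\end{equation}
For $p=\infty$ it follows that $\|f_n(z)\|\le4\cdot8^s\|X\|_{S^\infty[E]}$,
which suffices by \eqref{eq:f}.

For $p<\infty$, write $X=AYB$ as in (S3). Then \eqref{eq:coefficient} gives
\begin{equation}\label{eq:pointwise}
\|f_n(z)\|\le4\cdot8^s\,\|A^*\eta_{n,z}\|\,\|Y\|_{S^\infty[E]}\,\|B\xi_{n,z}\|.
\end{equation}
Put $G=(B^*B)^p$. If $\|\xi\|\le1$, Jensen's inequality for the spectral
measure of $B^*B$ gives
$\|B\xi\|^{2p}=\langle B^*B\xi,\xi\rangle^p\le\langle G\xi,\xi\rangle$. Take
$\xi=\xi_{n,z}$. Integration in $z$ removes the off-diagonal entries of $G$,
and each $k$ lies in at most three sets $Q_n$, so
\[
\int\|B\xi_{n,z}\|^{2p}\,d\mu
\le\sum_nN_n\int_\T\langle G\xi_{n,z},\xi_{n,z}\rangle\,dz
\le\sum_n\sum_{k\in Q_n}G_{kk}\le3\|B\|_{S^{2p}}^{2p}.
\]
In the same way $\int\|A^*\eta_{n,z}\|^{2p}\,d\mu\le3\|A\|_{S^{2p}}^{2p}$. By
\eqref{eq:pointwise} and the Cauchy--Schwarz inequality,
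\[
\|f\|_{L^p(\mu;E)}\le4\cdot8^s\cdot3^{1/p}\,
\|A\|_{S^{2p}}\|Y\|_{S^\infty[E]}\|B\|_{S^{2p}}.
\]
Taking the infimum over all factorizations and using \eqref{eq:f}, we obtain
$\|\varphi\|_{\Bes{s}{E}}\le12\cdot4^s\|X\|_{S^p[E]}$.
Theorem~\ref{thm:general} is proved.\qed

\subsection{Sharpness of the constants}

Let $1\le p<\infty$ and $m=\lceil p\rceil\le2p$. Following Ricard, take
$\varphi=\sum_{n<m}z^{2^n}$. Then $\varphi_n=z^{2^n}$ for $n<m$ and
$\varphi_n=0$ for $n\ge m$, so
\[
\|\varphi\|_{\Bes{1/p}{\C}}=(2^m-1)^{1/p}\le4.
\]
The first column of $\Gamma_\varphi$ has $m$ entries equal to $1$. Hence
\[
\|\Gamma_\varphi\|_{S^p}\ge\|\Gamma_\varphi\|_{B(\ell^2)}\ge\sqrt m
\ge\tfrac14\sqrt p\,\|\varphi\|_{\Bes{1/p}{\C}}.
\]
The lower bound of Theorem~\ref{thm:main} also has the right order, because
both norms equal $1$ for $\varphi=1$. This completes the proof of
Theorem~\ref{thm:main}.\qed

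\end{document}
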